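# Endpoint estimates on arbitrary domains for wave equations with timelike curves of conic singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hintz proved well-posedness for non-symmetric, time-dependent wave equations with a timelike curve of conic singularities. His theorem requires that no null geodesic return to the curve, and that the Sobolev orders satisfy strict threshold inequalities. We extend it to the endpoints of these inequalities and to arbitrary spacetime domains. For operators that do not amplify waves at the cone point, which include all the applications in Hintz's paper, no derivatives are lost and the Cauchy problem satisfies an energy inequality. For all other operators in his class we bound the loss explicitly. Examples show that this bound can be attained and that the endpoint hypothesis cannot be dropped.

## 1. Setting and results

### 1.1 Setting

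We use the setting of [H]. The $(1+n)$-manifold $M$ has a boundary collar $I_t\times[0,\bar r)_r\times \mathbb S^{n-1}_\omega$. Its interior carries a Lorentzian metric which in the collar is
$$g=-dt^2+dr^2+r^2h(t,\omega;d\omega)+\tilde g,$$
where $\tilde g$ is a quadratic form in $dt,dr,r\,d\omega$ with coefficients in $rC^\infty$. The function $t$ extends to a global time function, and $r$ to a boundary defining function. Collapsing the boundary spheres gives the curve $\mathcal C$ of cone points.

Edge differential operators are generated by $r\partial_t,r\partial_r,\partial_\omega$. The operator $P\in r^{-2}\mathrm{Diff}^2_e$ acts on a vector bundle and has the principal symbol of $\Box_g$. Thus
$$P\equiv\partial_t^2-\partial_r^2-\frac{n-1+b}{r}\partial_r+\frac ar\partial_t+\frac{\Delta_{h(t)}+W+V}{r^2}\quad \bmod r^{-1}\mathrm{Diff}^2_e .\tag{1}$$
Here $a,b,V$ are endomorphisms depending on $(t,\omega)$, and $W$ is a first order operator in $\omega$. No symmetry is assumed.

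A *spacetime domain* is a precompact set $\Omega=\bigcap_j\{t_{\mathrm{ini},j}>0\}\cap\bigcap_j\{t_{\mathrm{fin},j}<0\}$ with transversal spacelike faces, as in [H, Def. 2.2]. It is *non-refocusing* if no null geodesic in $\bar\Omega$ starts and ends on $\mathcal C$.

We write $H^{\mathsf s,\ell}=r^\ell H_e^{\mathsf s}$ for the edge Sobolev space based on $L^2(|dg|)$. The space $H^{\mathsf s,\ell;k}$ requires $k$ further derivatives along $\partial_t,r\partial_r,\partial_\omega$. For any such space $F$, we write $F(\Omega)$ for Hintz's $F(\Omega)^{\bullet,-}$. Its elements vanish in the past of the initial faces and are extendible across the final faces.

**Spectral admissibility** [H, Def. 3.12]. Freeze the displayed part of (1) at a time $t_0$ and replace $\partial_t$ by $-iz$, where $|z|=1$ and $\operatorname{Im}z\ge0$. Call the result $P_{t_0}(z)$. Then $P$ is *spectrally admissible with weight $\ell$* if, for all $t_0$ and $z$:

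- no indicial root has real part $\ell-\frac n2$;
- $P_{t_0}(z)$ has no nonzero outgoing null solution that is $O(r^{\ell-n/2})$ at $r=0$;
- $P_{t_0}(z)^*$ has no nonzero incoming null solution that is $O(r^{2-\ell-n/2})$ at $r=0$.

For $z=\pm1$, outgoing (incoming) means that $e^{-izr}u$ (respectively $e^{izr}u$) is $O(r^C)$ at infinity. For $\operatorname{Im}z>0$, both mean rapid decay. All bounds include all derivatives along $r\partial_r,\partial_\omega$.

**Orders.** Write edge covectors as $-\sigma\frac{dt}r+\xi\frac{dr}r+\eta$, and put $\hat\xi=\xi/\sigma$, $\hat\eta=\eta/\sigma$. Let $p$ be the principal symbol of $r^2P$ and let $\Sigma=\{p=0\}$. The radial sets are
$$\mathcal R_{\rm in}=\{r=0,\ \hat\eta=0,\ \hat\xi=-1\},\qquad \mathcal R_{\rm out}=\{r=0,\ \hat\eta=0,\ \hat\xi=1\}.$$
An *order function* is a smooth function $\mathsf s$, homogeneous of degree $0$, that is constant near each set $\mathcal R_{\rm in/out}\cap\{\pm\sigma>0\}$ and nonincreasing along future directed bicharacteristics in $\Sigma$. Put
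$$\vartheta_{\rm in}=\sup\operatorname{Re}\operatorname{spec}\tfrac{b-a}2,\qquad \vartheta_{\rm out}=\inf\operatorname{Re}\operatorname{spec}\tfrac{b+a}2 .$$
We call $(\mathsf s,\ell)$ *strictly admissible* ("$P$-admissible" in [H]) if
$$\mathsf s>\ell-\tfrac12+\vartheta_{\rm in}\ \text{ on }\mathcal R_{\rm in},\qquad \mathsf s<\ell-\tfrac12+\vartheta_{\rm out}\ \text{ on }\mathcal R_{\rm out}.\tag{2}$$

All hypotheses on $P$, $\mathsf s$ and $\ell$ are imposed on some neighbourhood of $\bar\Omega$. For the open conditions, spectral admissibility and (2), this is no restriction.

### 1.2 Previous results

**Theorem H** [H, Thms. 3.18, 3.22]. *Let $\Omega$ be non-refocusing, $P$ spectrally admissible with weight $\ell$, and $(\mathsf s,\ell)$ strictly admissible. For $f\in H^{\mathsf s-1,\ell-2}(\Omega)$, the equation $Pu=f$ has a unique solution in $H^{-\infty,\ell}(\Omega)$, and $\|u\|_{\mathsf s,\ell}\lesssim\|f\|_{\mathsf s-1,\ell-2}$. If $(\mathsf s-1,\ell)$ is also strictly admissible, then $\|u\|_{\mathsf s,\ell;k}\lesssim\|f\|_{\mathsf s-1,\ell-2;k}$ for all $k\in\mathbb N$.*

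When $\vartheta_{\rm in}\ge\vartheta_{\rm out}$, condition (2) costs $\vartheta_{\rm in}-\vartheta_{\rm out}+\varepsilon$ derivatives on passing through $\mathcal C$. On refocusing domains [H] has only lossy results. The one it states (Remarks 3.19 and 3.23) assumes $\vartheta_{\rm in}=\vartheta_{\rm out}$ and loses $\varepsilon$ derivatives. The later work [H3] also treats large domains by concatenation with possible losses.

For stationary operators, [H2] proves propagation with the same loss and shows that it is sharp up to the $\varepsilon$. Lossless results are known in symmetric settings, by energy methods or spectral theory; see [MW] and the treatment of the conic Laplacian in [H2]. Wang [W] proved threshold estimates in Besov spaces at radial sources and sinks. I know of no endpoint result for the general class (1).

### 1.3 New results

Call a smooth field of endomorphisms $D$ *accretive* if $D^*q_0+q_0D\ge0$ for some smooth positive definite $q_0$. Call $(\mathsf s,\ell)$ *weakly admissible* if $\mathsf s$ is an order function and both
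$$D_{\rm in}=(\mathsf s-\ell+\tfrac12)-\tfrac{b-a}2\ \text{ on }\mathcal R_{\rm in},\qquad D_{\rm out}=\tfrac{b+a}2-(\mathsf s-\ell+\tfrac12)\ \text{ on }\mathcal R_{\rm out}\tag{3}$$
are accretive, possibly for different $q_0$.

Strict admissibility implies this, with $D^*q_0+q_0D=1$: take $q_0=\int_0^\infty e^{-xD^*}e^{-xD}dx$. Weak admissibility implies (2) with non-strict inequalities, and for scalar equations it is equivalent to them.

For $0\le\delta\le\frac14$ define
$$\mathcal X^{\mathsf s,\ell;k}=H^{\mathsf s,\ell-\delta;k}\cap H^{\mathsf s-\delta,\ell;k},\qquad \mathcal Y^{\mathsf s,\ell;k}=H^{\mathsf s-1,\ell-2+\delta;k}+H^{\mathsf s-1+\delta,\ell-2;k}.$$
Away from $\mathcal C$ these are exactly $H^{\mathsf s+k}$ and $H^{\mathsf s+k-1}$, for every $\delta$.

**Theorem 1 (endpoint orders).** *Let $\Omega$ be any spacetime domain, $P$ spectrally admissible with weight $\ell$, and $(\mathsf s,\ell)$ weakly admissible. Let $k\in\mathbb N_0$ and $0<\delta\le\frac14$. For $f\in\mathcal Y^{\mathsf s,\ell;k}(\Omega)$, the equation $Pu=f$ has a unique solution in $H^{-\infty,\ell}(\Omega)$, and*
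$$\|u\|_{\mathcal X^{\mathsf s,\ell;k}(\Omega)}\le C\|f\|_{\mathcal Y^{\mathsf s,\ell;k}(\Omega)}.$$
*If $(\mathsf s,\ell)$ is strictly admissible, one may take $\delta=0$.*

The case $\delta=0$ contains Theorem H and removes its extra hypothesis on $\mathsf s-1$.

On a refocusing domain a weakly admissible order need not exist. The next theorem applies regardless. Call real numbers $\theta_{\rm in}\ge\theta_{\rm out}$ a *threshold pair* if $\theta_{\rm in}-\frac{b-a}2$ and $\frac{b+a}2-\theta_{\rm out}$ are accretive. Such pairs always exist: it suffices that $\theta_{\rm in}>\vartheta_{\rm in}$ and $\theta_{\rm out}<\vartheta_{\rm out}$. Equality is allowed if $b\pm a$ are normal, in particular for scalar equations.

Let $N(\Omega)$ be the least $N$ for which there are $T_0<\dots<T_N$ and $\epsilon>0$, with $t(\bar\Omega)\subset(T_0,T_N)$, such that each nonempty
$$\Omega_j=\Omega\cap\{T_{j-1}-\epsilon<t<T_j+\epsilon\}\tag{4}$$
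is a non-refocusing spacetime domain. This number is finite. Indeed, return times to $\mathcal C$ are bounded below [H, Lemma 2.4], and almost every level set of $t$ is transversal to the faces and corners of $\Omega$.

**Theorem 2 (arbitrary domains).** *Let $\Omega$ be any spacetime domain, $P$ spectrally admissible with weight $\ell$, and $(\theta_{\rm in},\theta_{\rm out})$ a threshold pair. Put*
$$s_{\rm in/out}=\ell-\tfrac12+\theta_{\rm in/out},\qquad\kappa=\theta_{\rm in}-\theta_{\rm out},\qquad N=N(\Omega).$$
*For $0<\delta\le\frac14$ and real $k\ge(N-1)\kappa$, the forward solution operator exists and is bounded:*
$$P^{-1}:\mathcal Y^{s_{\rm in},\ell;k}(\Omega)\to\mathcal X^{s_{\rm out},\ell;\,k-(N-1)\kappa}(\Omega).$$
*The solution is unique in $H^{-\infty,\ell}(\Omega)$.*

The spaces with real $k$ are defined in §6. Away from $\mathcal C$, the theorem maps $H^{m-1}$ to $H^{m-N\kappa}$, where $m=s_{\rm in}+k$. If $\kappa=0$, nothing is lost, however often the waves refocus.

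**Theorem 3 (energy inequality).** *Let $\Omega=\{T_-<t<T_+\}$ be a spacetime domain, $P$ spectrally admissible with weight $\ell$, and $(\theta,\theta)$ a threshold pair. Put $s=\ell-\frac12+\theta$, $u[t]=(u(t),\partial_tu(t))$, and*
$$\mathcal H=r^{\ell-1/2}H_b^{s}\times r^{\ell-3/2}H_b^{s-1},$$
*where $H_b^s$ measures $r\partial_r,\partial_\omega$ derivatives in the Riemannian $L^2$ space of a time slice. The solution of $Pu=0$ with data $u[t_0]\in C_c^\infty(\{r>0\})$ satisfies*
$$\|u[t_1]\|_{\mathcal H}\le C\|u[t_0]\|_{\mathcal H},\qquad T_-\le t_0\le t_1\le T_+ .$$
*The solution map extends to a bounded map $\mathcal H\to C([t_0,T_+];\mathcal H)$.*

All applications in [H, §4] have $b=0$ and scalar $a$ with $\operatorname{Re}a\ge0$, so $(0,0)$ is a threshold pair. They include time-dependent conic metrics, complex inverse square potentials, and the squared Dirac–Coulomb operator.

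For example, take $\Box+V_0(t)r^{-2}$ near $\mathcal C$, with $V_0$ complex and $\operatorname{Re}\sqrt{(\frac{n-2}2)^2+V_0(t)}>\frac12$. Then $\ell=\frac32$ is allowed by [H, Lemma 4.7]. Theorem 3 bounds the usual energy $\int|\partial_tu|^2+|\nabla u|^2+r^{-2}|u|^2$ by a multiple of its initial value, with no smallness assumption on $\operatorname{Im}V_0$.

**Theorem 4 (sharpness).** *For $n=1$ and each $N\ge1$ there is a domain with $N(\Omega)=N$ carrying the following spectrally admissible operators.*

*(a) For each $\kappa\in[0,1)$, a scalar operator with threshold pair $(\kappa,0)$ for which boundedness of $P^{-1}:H^{m-1}_{\rm comp}\to H^{m'}_{\rm loc}$ on $\Omega\setminus\partial M$ forces $m'\le m-N\kappa$.*

*(b) A $2\times2$ system with $\vartheta_{\rm in}=\vartheta_{\rm out}=0$ for which it forces $m'<m$.*

*Moreover, for the operator in (a) with $\kappa=0$, Theorem 2 fails for $\delta=0$.*

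Part (b) shows that accretivity cannot be replaced by a condition on eigenvalues. We do not claim that every operator loses the full $N\kappa$ derivatives.

**Method.** We use Theorem H as an input. At the threshold, the main term of the usual radial point commutator vanishes. In §3 we construct a matrix symmetrizer whose error is quadratic in $\hat\eta$, and we dominate that error with a bounded Morawetz-type weight. This gives an a priori estimate (§4) with a remainder that Theorem H does not control directly. We control it by duality (§5), in the spirit of Kato smoothing [K]. The resulting spaces allow cutoffs without loss, so local solutions can be glued (§6), in the spirit of [DV].

## 2. Preliminaries

**Facts from [H].** Besides Theorem H, we use the following.

1. Uniqueness implies finite speed of propagation [H, after Thm. 1.1].
2. Spectral admissibility is open in $\ell$, as used in the proof of [H, Thm. 3.18].
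3. Edge pseudodifferential operators with smooth coefficients act on $H^{\mathsf s,\ell;k}$ with the usual shift of $\mathsf s$ [H, §3.6].
4. Away from $\mathcal C$, forward solution operators map $H^{\mathsf s-1}$ to $H^{\mathsf s}$ for nonincreasing $\mathsf s$ [H, Lemma 3.9].
5. Near the closure of a non-refocusing domain there is a function $\varphi$ with values in $[0,1]$, equal to $0$ near $\mathcal R_{\rm in}$ and $1$ near $\mathcal R_{\rm out}$, such that $-\varphi$ is an order function. This follows from [H, Cor. 2.10, Prop. 2.12] by composing with a monotone function.

**Adjoints.** After time reversal, $P^*$ has the form (1) with coefficients $(a^*,-b^*)$. It is spectrally admissible with weight $2-\ell$, since the two injectivity conditions are exchanged.

For the orders $(1-\mathsf s,2-\ell)$, its endomorphisms (3) are $D_{\rm out}^*$ and $D_{\rm in}^*$. If $D$ is accretive for $q_0$, then $D^*$ is accretive for $q_0^{-1}$. So weak and strict admissibility pass to the backward problem for $P^*$.

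**Small domains.** In §§2–5 we work on
$$U=\{|t-t_*|<\rho,\ \ r+2(t-t_*)<3\rho\},$$
with the hypotheses of Theorem 1 holding near $\bar U$. For small $\rho$ this is a non-refocusing spacetime domain [H, Prop. 3.17], on which $r\le1$ and $\sigma\ne0$ on $\Sigma$.

Near $\partial M$, all cutoffs $\chi$ will be smooth functions of $(t,r)$. Then
$$[P,\chi]\in r^{-1}\mathrm{Diff}^1_e.\tag{5}$$

A function on $U$ is *forward* if it vanishes in a fixed neighbourhood of the initial face. We write $\|u\|_E\preceq\|f\|_F$ if for every cutoff $\phi\in C_c^\infty(U)$ there are a cutoff $\phi'\in C_c^\infty(U)$ and a constant $C$ with $\|\phi u\|_E\le C\|\phi'f\|_F$. Supports in $U$ may meet $r=0$.

**Two extra terms for Theorem 3.** Fix a real even $\psi\in C_c^\infty((-\frac12,\frac12))$ equal to $1$ on $[-\frac14,\frac14]$. For $t_0,t_1\in\mathbb R$ put $\tau_i=(t-t_i)/r$ and $\psi_i=\psi(\tau_i)$. Define
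$$\|u\|_{\mathcal X_*}=\|u\|_{\mathcal X^{\mathsf s,\ell;0}}+\sum_{i=0,1}\|\psi_iu\|_{\mathsf s,\ell},\qquad \mathcal Y_*=\mathcal Y^{\mathsf s,\ell;0}+\sum_{i=0,1}\psi_iH^{\mathsf s-1,\ell-2},$$
with the infimum norm on $\mathcal Y_*$. The edge derivatives of $\psi_i$ are bounded uniformly in $t_i$. All constants below are therefore independent of $t_0,t_1$.

**Calculus.** We use edge operators whose symbols satisfy the symbol estimates under edge derivatives in the base [H, §A.2]. These are the uniform pseudodifferential operators for a Riemannian edge metric, which has bounded geometry. We take them properly supported in $U$. Fix $\lambda>0$, smooth and homogeneous of degree $1$, with $\lambda=|\sigma|$ near $\Sigma$.

In §§2–4, $L=P-Q$, where $Q\in r^{-1}\Psi_e^1$ is any classical operator with smooth coefficients.

**Lemma 5.** *Let the operator $Z$ have symbol $r^{-2\mu}\lambda^{2\mathsf s}(c_0+c_1\log\lambda)$ modulo $r^{-2\mu}S^{2\mathsf s-1+\epsilon}$ for all $\epsilon>0$. Suppose $c_0,c_1\in S^0$ are Hermitian and nonnegative on $\Sigma\cap\{\lambda\ge1\}$. Then for $v\in H^{\infty,\mu}$ supported in a fixed compact subset of $U$,*
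$$\operatorname{Re}\langle Zv,v\rangle\ge-C\big(\|Lv\|^2_{\mathsf s-3/2,\mu-2}+\|v\|^2_{\mathsf s-1/3,\mu}\big).$$

*Proof.* In each fibre, $\Sigma$ meets the sphere $\{\lambda=1\}$ in a regular zero set of $p$. So there is a smooth homogeneous retraction $\pi$ of a conic neighbourhood onto $\Sigma$ that preserves $\lambda$ and the base point.

Let $\tilde c_i\ge0$ be $c_i\circ\pi$ times a nonnegative cutoff to this neighbourhood that equals $1$ near $\Sigma$. By Taylor's formula, $c_i-\tilde c_i\in\lambda^{-2}p\,S^0$. Hence
$$Z=Z_++Z_1r^2L+Z_2.$$
Here $Z_+$ has nonnegative symbol. The operators $Z_+,Z_1,Z_2$ have weight $r^{-2\mu}$ and orders $2\mathsf s+\epsilon$, $2\mathsf s-2+\epsilon$, $2\mathsf s-1+\epsilon$. The last two terms obey the claimed bound by Cauchy–Schwarz.

For $Z_+$, remove $\mu$ and $\mathsf s$ by composing on both sides with an elliptic operator and its adjoint. Then localize with a uniform quadratic partition of unity, and apply the sharp Gårding inequality for systems ([LN]; [Hö, Thm. 18.6.14]) in each chart. All errors are $O(\|v\|^2_{\mathsf s-1/2+\epsilon,\mu})$. ∎

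## 3. An escape function at the threshold

The future directed Hamilton field on $\Sigma$ is $\mathsf H=(2\sigma)^{-1}H_p$. By [H, §2.1], on $\Sigma$ we have $\hat\xi^2+|\hat\eta|^2=1+O(r)$ and
$$\frac{\mathsf Ht}{r}=1+O(r),\qquad \frac{\mathsf Hr}r=\hat\xi+O(r),\qquad\frac{\mathsf H\lambda}\lambda=\hat\xi+O(r),\qquad \mathsf H\hat\xi=|\hat\eta|^2+O(r).\tag{6}$$
Near a radial set, $(t,\omega,\hat\eta)$ are coordinates on $\Sigma\cap\{r=0\}$ modulo dilations. In these coordinates
$$\mathsf H=-\hat\xi\,\hat\eta\cdot\partial_{\hat\eta}+X,\tag{7}$$
where $X$ is the geodesic field of $h(t)$. It raises the polynomial degree in $\hat\eta$ by one.

Choose a Hermitian metric and a unitary connection $\nabla$, smooth up to $\partial M$. Write $L=\Box^\nabla+L_1$, where the connection wave operator $\Box^\nabla$ is formally self-adjoint. Let $l_1$ be the first order symbol of $r^2L_1$. By (1),
$$B:=\frac{i\,l_1}{2\sigma}=\frac{a+b\hat\xi}2+O(|\hat\eta|+r).$$
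The operator $Q$ contributes only $O(r)$. On $\Sigma$ define
$$D=B-(1-\ell)\frac{\mathsf Hr}r-(\mathsf s-\tfrac12)\frac{\mathsf H\lambda}\lambda .$$
By (6), $D$ restricts to $D_{\rm in}$ and $D_{\rm out}$ on the radial sets.

**Lemma 6 (symmetrizer).** *There is a smooth positive definite $q$ on $\Sigma$, homogeneous of degree $0$, with*
$$\nabla_{\mathsf H}q-D^*q-qD\le-c_*+C(|\hat\eta|^2+r).$$
*Here $c_*=0$ in general, and $c_*>0$ if $(\mathsf s,\ell)$ is strictly admissible.*

*Proof.* Away from the radial sets $|\hat\eta|^2+r$ is bounded below, so any positive $q$ works there. Consider a radial set, on which $\hat\xi=\iota\in\{\pm1\}$. Expand
$$D=D_0+D_1+O(|\hat\eta|^2+r),$$
with $D_0=D_0(t,\omega)$ and $D_1$ linear in $\hat\eta$. By hypothesis there is $q_0(t,\omega)>0$ with $\Pi:=D_0^*q_0+q_0D_0\ge0$.

Take $q=q_0+K$, with $K$ Hermitian and linear in $\hat\eta$. By (7),
$$\nabla_{\mathsf H}q-D^*q-qD=-\Pi+E-\iota K-D_0^*K-KD_0+O(|\hat\eta|^2+r).$$
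Here $E=\nabla_Xq_0-D_1^*q_0-q_0D_1$ is Hermitian, linear in $\hat\eta$, and independent of $K$.

Split $D_0=S+J$ with $S=\frac12q_0^{-1}\Pi$. Then $J^*q_0+q_0J=0$, so $J$ has purely imaginary spectrum. The linear map
$$K\mapsto\iota K+J^*K+KJ$$
therefore has spectrum in $\iota+i\mathbb R$ and is invertible. Let $K$ be the preimage of $E$. It is smooth and linear in $\hat\eta$. It is Hermitian because the map commutes with taking adjoints.

What remains is $-\Pi-S^*K-KS+O(|\hat\eta|^2+r)$. Since $\Pi\ge0$, we have $|Sv|^2\le C\langle\Pi v,v\rangle$. Hence
$$2|\langle Sv,Kv\rangle|\le\tfrac12\langle\Pi v,v\rangle+C|\hat\eta|^2|v|^2 .$$
This gives the upper bound $-\frac12\Pi+C(|\hat\eta|^2+r)$, and $\Pi>0$ in the strict case. Finally, $q>0$ near the radial set, and we extend it positively. ∎

Let $\Psi$ be a primitive of $\psi^2$. Put
$$\Phi=\gamma_2t+\hat\xi\,(\gamma_1+r^{2\delta}-\lambda^{-2\delta})+\sum_i\Psi(\tau_i),\qquad w^2=r^{2\delta}+\lambda^{-2\delta}+\sum_i\psi_i^2 .$$
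Near $\Sigma$, for $\lambda\ge1$, $\Phi$ is a bounded symbol of order $0$.

By (6), $\mathsf H\tau_i=1-\tau_i\hat\xi+O(r)\ge\frac12-Cr$ on $\operatorname{supp}\psi_i$. Also
$$\mathsf H\big[\hat\xi(\gamma_1+r^{2\delta}-\lambda^{-2\delta})\big]=|\hat\eta|^2(\gamma_1+r^{2\delta}-\lambda^{-2\delta})+2\delta\hat\xi^2(r^{2\delta}+\lambda^{-2\delta})+O_{\gamma_1}(r).$$
We may assume $\mathsf Ht\ge r/2$ on $U$. Using $\hat\xi^2=1-|\hat\eta|^2+O(r)$, we obtain
$$\mathsf H\Phi\ge(\tfrac12\gamma_2-C_{\gamma_1})\,r+(\gamma_1-2)|\hat\eta|^2+2\delta(r^{2\delta}+\lambda^{-2\delta})+\tfrac12\sum_i\psi_i^2 .$$
Fix $\gamma_1$ large, and then $\gamma_2$ large. Lemma 6 gives $c>0$ with
$$\nabla_{\mathsf H}q-D^*q-qD-(\mathsf H\Phi)q\le-c\,w^2\quad\text{on }\Sigma\cap\{\lambda\ge1\}.\tag{8}$$
In the strict case with $\delta=0$, this uses $c_*>0$.

## 4. The a priori estimate

This section uses only the admissibility of the orders. It does not use spectral admissibility.

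**Proposition 7.** *For every $\nu$ and all forward $u\in H^{\infty,\ell}_{\rm loc}(U)$,*
$$\|u\|_{\mathcal X_*}\preceq\|Lu\|_{\mathcal Y_*}+\|u\|_{-\nu,\ell}.$$

*Proof.* Extend $q$ off $\Sigma$. Let $A=A^*$ have a Hermitian symbol supported near $\Sigma$ and equal, near $\Sigma\cap\{\lambda\ge1\}$, to
$$\alpha=(\operatorname{sgn}\sigma)\,r^{2-2\ell}\lambda^{2\mathsf s-1}e^{-\Phi}q .$$
On $\Sigma$, the principal symbol of $i(L^*A-AL)$ is $2\sigma r^{-2}(\nabla_{\mathsf H}\alpha-B^*\alpha-\alpha B)$. This equals
$$2r^{-2\ell}\lambda^{2\mathsf s}e^{-\Phi}\big[\nabla_{\mathsf H}q-D^*q-qD-(\mathsf H\Phi)q+2(\mathsf H\mathsf s)(\log\lambda)\,q\big].$$

Up to equivalence and lower order terms, $\|v\|_{\mathcal X_*}^2$ is the quadratic form of an operator $Z_0$ with symbol $r^{-2\ell}\lambda^{2\mathsf s}w^2$. By (8) and $\mathsf H\mathsf s\le0$, Lemma 5 applies to $-i(L^*A-AL)-c'Z_0$ for small $c'>0$. For compactly supported $v\in H^{\infty,\ell}$ it gives
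$$c\|v\|^2_{\mathcal X_*}\le-2\operatorname{Im}\langle Lv,Av\rangle+C\|Lv\|^2_{\mathsf s-3/2,\ell-2}+C\|v\|^2_{\mathsf s-1/3,\ell}.\tag{9}$$
Since $\delta<\frac13$, interpolation gives
$$\|v\|_{\mathsf s-1/3,\ell}\le\epsilon\|v\|_{\mathsf s-\delta,\ell}+C_\epsilon\|v\|_{-\nu,\ell}.$$
So we may replace the last norm in (9) by $\|v\|_{-\nu,\ell}$.

Take $v=\chi u$ with $\chi=\chi_0(t)\chi_1(r+2t)$, where $\chi_0,\chi_1\ge0$ are nonincreasing. Choose them so that $\chi=1$ on a given compact set and $\chi=0$ near the final faces. Then $\mathsf H\chi\le0$ on $\Sigma$. We have $Lv=\chi Lu+[L,\chi]u$, and we pair each term with $Av$.

The operator $A$ maps $H^{\mathsf s,\ell-\delta}$ to the dual of $H^{\mathsf s-1,\ell-2+\delta}$. It maps $H^{\mathsf s-\delta,\ell}$ to the dual of $H^{\mathsf s-1+\delta,\ell-2}$. Commuting $\psi_i$ through $A$ gives
$$\|\psi_iAv\|_{1-\mathsf s,2-\ell}\lesssim\|\psi_iv\|_{\mathsf s,\ell}+\|v\|_{\mathsf s-\delta,\ell}.$$
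Therefore
$$|\langle\chi Lu,Av\rangle|\lesssim\|\chi Lu\|_{\mathcal Y_*}\|v\|_{\mathcal X_*}.$$

For the second term,
$$-2\operatorname{Im}\langle[L,\chi]u,Av\rangle=\operatorname{Re}\langle2i\chi A[L,\chi]u,u\rangle .$$
By (5), the operator $2i\chi A[L,\chi]$ has order $2\mathsf s$ and weight $r^{1-2\ell}$. Its principal symbol is Hermitian, and on $\Sigma$ it equals
$$4r^{-2\ell}\lambda^{2\mathsf s}e^{-\Phi}\chi(\mathsf H\chi)\,q\le0 .$$
Because the operators are properly supported, we may replace $u$ in this pairing by $\phi u$ for a large cutoff $\phi$. Lemma 5 with $\mu=\ell-\frac12$ then bounds the pairing above by
$$C\|L\phi u\|^2_{\mathsf s-3/2,\ell-5/2}+C\|\phi u\|^2_{\mathsf s-1/3,\ell-1/2}.$$

Insert both bounds in (9). Using $\mathcal Y_*\subset H^{\mathsf s-1,\ell-2}$ and $[L,\chi],[L,\phi]\in r^{-1}\Psi^1_e$, we find
$$\|u\|_{\mathcal X_*}\preceq\|Lu\|_{\mathcal Y_*}+\|u\|_{-\nu,\ell}+\|u\|_{\mathsf s-1/3,\ell-1/2}.\tag{10}$$

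Conditions (2) and (3) depend only on $\mathsf s-\ell$. So (10) also holds for the orders $(\mathsf s-\frac j4,\ell-\frac j4)$, $j\in\mathbb N$, for which the source norms are weaker. Since $\delta\le\frac14$, the last term of (10) at step $j$ is controlled by the left side at step $j+1$. After finitely many steps it is controlled by $\|u\|_{-\nu,\ell}$. ∎

## 5. Solvability on small domains

**Proposition 8.** *For compactly supported $f\in\mathcal Y_*$ there is a unique forward solution $Gf\in H^{-\infty,\ell}_{\rm loc}(U)$ of $Pu=f$. It is supported in the causal future of $\operatorname{supp}f$. Moreover,*
$$\|Gf\|_{\mathcal X_*}\preceq\|f\|_{\mathcal Y_*},\qquad\|Gf\|_{\mathcal X^{\mathsf s,\ell;k}}\preceq\|f\|_{\mathcal Y^{\mathsf s,\ell;k}}\quad(k\in\mathbb N_0).$$

*Proof.* The pair $(\mathsf s+1-2\varphi,\ell)$ is strictly admissible, so Theorem H applies on $U$ and its subdomains. This gives uniqueness.

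The space $C_c^\infty(U\setminus\partial M)$ is dense in all the source spaces, with control of supports. So it suffices to prove the estimates for such $f$. Theorem H, with the order $\mathsf s+2-3\varphi$, then gives a solution $u=Gf$ with $\partial_t^ju\in H^{\infty,\ell}$ for all $j$.

Note that $Gf=G(\chi f)$ where $\chi=1$, for the cutoffs $\chi$ of §4. Estimates for compactly supported sources therefore imply the corresponding $\preceq$ estimates for all forward sources.

**Step 1: the case $k=0$.** Let $G^\dagger$ be the backward solution operator of $P^*$ with weight $2-\ell$, and let $f'\in C_c^\infty(U\setminus\partial M)$. For large $\nu$, Theorem H gives
$$\|G^\dagger f'\|_{-\nu,2-\ell}\preceq\|f'\|_{\nu,-\ell}.$$
Let $\mathcal X_*^\dagger$ be the space $\mathcal X_*$ with orders $(1-\mathsf s,2-\ell)$. Proposition 7 holds for the backward problem, with a cutoff $\chi(t)$ vanishing near $t=t_*-\rho$. For large $\nu$ it improves the last bound to
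$$\|G^\dagger f'\|_{\mathcal X_*^\dagger}\preceq\|f'\|_{\nu,-\ell}.$$

The supports of $Gf\in H^{\infty,\ell}$ and $G^\dagger f'\in H^{\infty,2-\ell}$ have compact intersection in $U$. We may therefore integrate by parts:
$$\langle Gf,f'\rangle=\langle Gf,P^*G^\dagger f'\rangle=\langle f,G^\dagger f'\rangle .$$
The $L^2$ pairing is bounded on $\mathcal Y_*\times\mathcal X_*^\dagger$, summand by summand. So for $f,f'$ supported in fixed compact sets,
$$|\langle Gf,f'\rangle|\lesssim\|f\|_{\mathcal Y_*}\|f'\|_{\nu,-\ell}.$$
Thus $\|Gf\|_{-\nu,\ell}\preceq\|f\|_{\mathcal Y_*}$. Proposition 7 with $L=P$ now gives the first estimate, which implies the second for $k=0$.

**Step 2: a rough bound for $k\ge1$.** Decreasing a positive $\delta$ strengthens the claim. We may therefore assume that $P$ is also spectrally admissible with weight $\ell+\delta$.

Identify the bundle with a pullback from the sphere and put $u_j=\partial_t^ju$. Commutation with $\partial_t$ preserves $r^{-2}\mathrm{Diff}_e^2$, so
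$$Pu_j=\partial_t^jf+\sum_{i<j}P_{ji}u_i,\qquad P_{ji}\in r^{-2}\mathrm{Diff}^2_e.\tag{11}$$
The norm $\|u\|_{\mathsf s,\ell;k}$ is equivalent to $\sum_{j\le k}\|u_j\|_{\mathsf s+k-j,\ell}$.

Let $(\delta_1,\delta_2)$ be $(0,\delta)$ or $(\delta,0)$, and write $\|f\|'=\|f\|_{\mathsf s-1+\delta_1,\ell-2+\delta_2;k}$. Put $\mathsf s'=\mathsf s-(k+2)\varphi$. For $j<k$, the pair
$$(\mathsf s'+k-j+\delta_1,\ \ell+\delta_2)$$
is strictly admissible. Indeed, compared with $\mathsf s-\ell$, the difference of its orders is strictly larger on $\mathcal R_{\rm in}$ and strictly smaller on $\mathcal R_{\rm out}$.

Theorem H, equation (11) and induction on $j$ give
$$\|u_j\|_{\mathsf s'+k-j+\delta_1,\ell+\delta_2}\preceq\|f\|',\qquad j<k .$$
By (11) again, $\|Pu_k\|_{\mathsf s'-1+\delta_1,\ell-2+\delta_2}\preceq\|f\|'$. Step 1, applied with the orders $(\mathsf s',\ell)$, gives $\|u_k\|_{\mathsf s'-\delta,\ell}\preceq\|f\|'$. The two choices of $(\delta_1,\delta_2)$ and linearity yield, for large $\nu$,
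$$\|u\|_{-\nu,\ell;k}\preceq\|f\|_{\mathcal Y^{\mathsf s,\ell;k}}.\tag{12}$$

**Step 3: the sharp bound for $k\ge1$.** The principal symbols of $r^k\partial_t^k$ and $r^2P$ have no common zero. So there are classical operators $E_1\in\Psi_e^{-k}$, $E_2\in\Psi_e^{-2}$, $E_3\in\Psi_e^{-\infty}$ with smooth coefficients such that
$$u=E_1r^ku_k+u',\qquad u'=E_2r^2f+E_3u .\tag{13}$$
By (12) and fact 3 of §2, $u'$ is bounded by $\|f\|_{\mathcal Y^{\mathsf s,\ell;k}}$ in the space
$$H^{\mathsf s+1,\ell+\delta;k}+H^{\mathsf s+1+\delta,\ell;k}.$$
This space embeds in $\mathcal X^{\mathsf s,\ell;k}$. The operator $[P,\partial_t^k]=\sum_{i<k}P_{ki}\partial_t^i$ maps it to $\mathcal Y^{\mathsf s,\ell;0}$.

Since $[P,\partial_t^k]\in r^{-k-1}\mathrm{Diff}_e^{k+1}$, the operator $Q=[P,\partial_t^k]E_1r^k$ lies in $r^{-1}\Psi^1_e$. By (13),
$$(P-Q)u_k=\partial_t^kf+[P,\partial_t^k]u' .$$
Proposition 7 and (12) give $\|u_k\|_{\mathcal X^{\mathsf s,\ell;0}}\preceq\|f\|_{\mathcal Y^{\mathsf s,\ell;k}}$.

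Finally, $\partial_t^jE_1r^k\in\Psi_e^{j-k}$ for $j\le k$. So $E_1r^k$ maps $\mathcal X^{\mathsf s,\ell;0}$ to $\mathcal X^{\mathsf s,\ell;k}$, and (13) completes the proof. ∎

## 6. Arbitrary domains

### Proof of Theorem 1

Uniqueness follows by applying Theorem H successively on the domains (4).

For existence, cover $\bar\Omega$ by finitely many small spacetime domains $U_i$, each either of the form $U$ or with closure disjoint from $\partial M$. Take them so small that on each $\bar U_i$ every $t_{\mathrm{ini},j}$ is either positive or a time function. Let $G_i$ be the forward solution operator on $U_i$, given by Proposition 8 or by fact 4 of §2.

Choose $\phi_i,\tilde\phi_i\in C_c^\infty(U_i)$ with $\sum\phi_i=1$ near $\bar\Omega$ and $\tilde\phi_i=1$ near $\operatorname{supp}\phi_i$. Set
$$E=\sum_i\tilde\phi_iG_i\phi_i,\qquad R=\sum_i[P,\tilde\phi_i]G_i\phi_i,\qquad\text{so that}\quad PE=\sum_i\phi_i+R .$$
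By (5) and $\delta\le\frac12$,
$$[P,\tilde\phi_i]:\mathcal X^{\mathsf s,\ell;k}\to H^{\mathsf s-1,\ell-1-\delta;k}\subset H^{\mathsf s-1,\ell-2+\delta;k}.\tag{14}$$
So $R$ is bounded on $\mathcal Y^{\mathsf s,\ell;k}$, and likewise on $\mathcal Y_*$.

The supports of $\phi_i$ and $d\tilde\phi_i$ remain disjoint compact sets after the boundary spheres are collapsed. A causal curve from one to the other therefore takes time at least some $c>0$. Hence $R$ maps functions supported in $\{t\ge T\}$ to functions supported in $\{t\ge T+c\}$. Since $t$ is bounded on $\bigcup U_i$, the operator $R$ is nilpotent.

Define the finite sum
$$\mathbf G=E\sum_{m\ge0}(-R)^m .$$
Then $P\mathbf Gf=f$ near $\bar\Omega$. The operator $\mathbf G$ does not depend on $k$. It is bounded from $\mathcal Y^{\mathsf s,\ell;k}$ to $\mathcal X^{\mathsf s,\ell;k}$, and from $\mathcal Y_*$ to $\mathcal X_*$.

Like each $G_i\phi_i$, it preserves support in $\bigcap_j\{t_{\mathrm{ini},j}\ge0\}$ and in $\{t\ge T\}$. Applying $\mathbf G$ to an extension of $f$ and restricting to $\Omega$ proves the theorem. ∎

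### Spaces with real $k$

Let $s$ be constant, and let $u$ be supported in a boundary chart $(t,r,y)$. Take a dyadic partition of unity $\sum_{j\ge0}\beta_0(2^jr)=1$, and put $u_{(j)}(t,x,y)=\beta_0(x)u(t,2^{-j}x,y)$. With $\tau$ dual to $t$ and $\zeta$ dual to $(x,y)$, define
$$\|u\|^2_{s,\ell;k}=\sum_{j\ge0}2^{j(2\ell-n)}\int\langle(2^{-j}\tau,\zeta)\rangle^{2s}\langle(\tau,\zeta)\rangle^{2k}\,|\widehat{u_{(j)}}|^2\,d\tau\,d\zeta .\tag{15}$$
In interior charts use the $H^{s+k}$ norm. For $k\in\mathbb N_0$, rescaling shows that this is equivalent to the previous norm.

By Peetre's inequality, multiplication by a test function is bounded for each weight in (15), uniformly in $j$. So these spaces are retracts of weighted $L^2$ spaces, by maps independent of $k$. They therefore form a complex interpolation scale in $k$. Comparing weights also gives
$$H^{s,\ell;k}\subset H^{s+\kappa,\ell;k-\kappa},\qquad0\le\kappa\le k .\tag{16}$$

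### Proof of Theorem 2

Uniqueness was proved above. Near the closure of each non-refocusing domain $\Omega_j$, put $\mathsf s=s_{\rm in}-\kappa\varphi$. Then $(\mathsf s,\ell)$ is weakly admissible and $s_{\rm out}\le\mathsf s\le s_{\rm in}$. The operator $\mathbf G_j$ constructed above for $\Omega_j$ therefore satisfies
$$\mathbf G_j:\mathcal Y^{s_{\rm in},\ell;k}\to\mathcal X^{s_{\rm out},\ell;k}\tag{17}$$
for $k\in\mathbb N_0$.

This amounts to four bounds between spaces of the form (15), and each interpolates. So (17) holds for all real $k\ge0$. The same is true of (14) for constant orders.

Put $k_j=k-(j-1)\kappa\ge0$. Let $\chi_j(t)$ equal $1$ for $t\le T_j$ and $0$ for $t\ge T_j+\epsilon/2$. Start with $f_1=f$.

Suppose $f_j\in\mathcal Y^{s_{\rm in},\ell;k_j}(\Omega)$ is supported in $\{t\ge T_{j-1}\}$. By (17) there is $u_j\in\mathcal X^{s_{\rm out},\ell;k_j}(\Omega_j)$, supported in $\{t\ge T_{j-1}\}$, with $Pu_j=f_j$ on $\Omega_j$. Extend $\chi_ju_j$ by zero to $\Omega$ and set
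$$f_{j+1}=f_j-P(\chi_ju_j)=(1-\chi_j)f_j-[P,\chi_j]u_j .$$
This is supported in $\{t\ge T_j\}$. For $j<N$, (14) and (16) give
$$[P,\chi_j]u_j\in H^{s_{\rm out}-1,\ell-2+\delta;k_j}\subset H^{s_{\rm in}-1,\ell-2+\delta;k_{j+1}} .$$
So $f_{j+1}\in\mathcal Y^{s_{\rm in},\ell;k_{j+1}}(\Omega)$, with norm bounded by a multiple of that of $f_j$.

Finally, $f_{N+1}=0$. Hence $u=\sum_j\chi_ju_j$ solves $Pu=f$ and is bounded in $\mathcal X^{s_{\rm out},\ell;k_N}(\Omega)$. ∎

## 7. Proof of Theorem 3

The constant order $s$ is weakly admissible. Construct $\mathbf G$ for a slightly larger slab. Choose $\epsilon\le\frac1{16}$ so that the wedges $\{|\tau_i|<4\epsilon\}$ lie in that slab and the level sets of $\tau_i$ in them are spacelike.

On the part of a wedge where $r\sim2^{-j}$, use the coordinates $(2^j(t-t_i),2^jr,\omega)$. In them, $r^2P$ is a wave operator on a region of unit size. Its coefficients are bounded in $C^\infty$ uniformly in $j$ and $t_i$.

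Apply the classical local $H^s$ estimates in these regions, and sum their squares with the weights $2^{j(2\ell-n-1)}$. These are the weights that occur both in $\|\cdot\|_{s,\ell}^2$ and in $\|\cdot\|_{\mathcal H}^2$. By finite speed of propagation we obtain two facts, uniformly in $t_0,t_1$.

(i) The data extend to a solution $u'$ in $\{|\tau_0|<4\epsilon\}$. For each $\chi\in C_c^\infty((-4\epsilon,4\epsilon))$,
$$\|\chi(\tau_0)u'\|_{s,\ell}\lesssim\|u[t_0]\|_{\mathcal H}.$$

(ii) If $Pu=0$ in $\{|\tau_1|<\epsilon\}$, then $\|u[t_1]\|_{\mathcal H}\lesssim\|\psi_1u\|_{s,\ell}$.

Take $\chi=1$ on $[-2\epsilon,2\epsilon]$, and set
$$f=1_{\{t>t_0\}}[P,\chi(\tau_0)]u',\qquad u=\chi(\tau_0)u'-\mathbf Gf .$$
Then $Pu=0$ in $\{\tau_0>-2\epsilon\}$. The function $\mathbf Gf$ is smooth for $r>0$ and vanishes for $t<t_0$, so $u$ has the given data. By the uniqueness in Theorem 1, it is the only continuation of $u'$ with weight $\ell$.

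We have $f=\psi_0f$ and $[P,\chi(\tau_0)]$ is $r^{-2}$ times a first order edge operator with edge-regular coefficients. So (i) gives
$$\|f\|_{\mathcal Y_*}\le\|f\|_{s-1,\ell-2}\lesssim\|u[t_0]\|_{\mathcal H}.$$
Since $t_1\ge t_0$, the wedge $\{|\tau_1|<\epsilon\}$ lies in $\{\tau_0>-2\epsilon\}$. By (ii),
$$\|u[t_1]\|_{\mathcal H}\lesssim\|\chi(\tau_0)u'\|_{s,\ell}+\|\mathbf Gf\|_{\mathcal X_*}\lesssim\|u[t_0]\|_{\mathcal H}.$$

For these data, $f$ is smooth and supported in $r>0$. So $\mathbf Gf\in\mathcal X^{s,\ell;k}$ for all $k$, and $t\mapsto u[t]\in\mathcal H$ is continuous. Such data are dense in $\mathcal H$, which gives the extension. ∎

## 8. Proof of Theorem 4

Examples with a power loss at a single passage appear in [H2, App. A]. We use an explicitly solvable model that allows repeated passages.

Let $M=\mathbb R_t\times[0,10]_x$, with $r=\min(x,10-x)$ near the boundary. Let $\Omega=\{-4<t<10N-6\}$. The return time to $\mathcal C$ is $10$, so $N(\Omega)=N$.

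Let $A$ be a constant matrix whose only eigenvalue is $\kappa\in[0,1)$. Let $\beta\in C_c^\infty([0,1))$ equal $1$ near $0$. Near each end set
$$P=\Big(\partial_t-\partial_r-\frac{\beta(r)}rA\Big)(\partial_t+\partial_r),$$
and let $P=\partial_t^2-\partial_x^2$ elsewhere. Then $\frac{b-a}2=A$ and $\frac{b+a}2=0$.

**Spectral admissibility.** The indicial roots are $0$ and $1-\kappa$. Fix $\ell$ with $0<\ell-\frac12<1-\kappa$.

If $P_{t_0}(z)u=0$, then $(\partial_r-iz)u=r^{-A}e^{-izr}c$ for a constant vector $c$. The outgoing condition forces $c=0$. So $u=e^{izr}c'$, and $u=O(r^{\ell-1/2})$ forces $c'=0$.

If $P_{t_0}(z)^*v=0$, then $(\partial_r+i\bar z-A^*/r)v=e^{i\bar zr}c$. The incoming condition forces $c=0$. So $v=r^{A^*}e^{-i\bar zr}c'$. Since $\frac32-\ell>\kappa$, the bound $v=O(r^{3/2-\ell})$ forces $c'=0$.

**Reflection at one end.** Let $\mathfrak m(r)=\exp\big(A\int_r^\infty\beta(y)\,dy/y\big)$. It equals $1$ for $r\ge1$, and $\mathfrak m_0r^{-A}$ near $0$ with $\mathfrak m_0$ invertible. For $F\in C_c^\infty(\mathbb R)$, the function
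$$u_F(t,r)=2\int_0^r\mathfrak m(y)F'(t-r+2y)\,dy$$
satisfies $(\partial_t+\partial_r)u_F=2\mathfrak m(r)F'(t+r)$. Hence $Pu_F=0$. It and its edge derivatives are $O(r^{1-\kappa-\epsilon})$ for every $\epsilon>0$, so $u_F\in H^{\infty,\ell}_{\rm loc}$.

For $r\ge1$ we have $u_F=F(t+r)+(SF)(t-r)$, where
$$SF=-F+2\int_0^1(\mathfrak m(y)-1)F'(\cdot+2y)\,dy .$$
The operator $S$ extends supports by at most $2$ to the left. It is a Fourier multiplier whose symbol satisfies, with all derivatives,
$$S(\mu)=-\mathfrak m_0\,\Gamma(1-A)(-2i\mu)^A+O(\mu^{-\infty}),\qquad\mu\to+\infty .\tag{18}$$
This follows from the oscillatory integral $\int_0^\infty y^{-A}e^{2i\mu y}dy=\Gamma(1-A)(-2i\mu)^{A-1}$.

**Repeated reflection.** Let $F(y)=\phi(y)e^{i\mu y}v$, with $v\ne0$, $\phi\in C_c^\infty((-\frac1{10},\frac1{10}))$ and $\phi(0)=1$. Let $\chi(t)$ switch from $0$ to $1$ near $t=-3$, and put $f=[P,\chi]F(t+x)$. This source is supported near $(t,x)=(-3,3)$, and $\|f\|_{H^{m-1}}\lesssim\mu^m$.

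Matching the solutions $u_{S^jF(\cdot-10j)}$ alternately at the two ends produces a forward solution in $H^{\infty,\ell}$. By uniqueness it is $P^{-1}f$. For $1<x<9$ and $t>-2$ it is the locally finite sum
$$u=\sum_{j\ge0}(S^jF)(t-10j+r_j),\qquad r_j=\begin{cases}x,&j\text{ even},\\10-x,&j\text{ odd}.\end{cases}$$

Consider a small neighbourhood of the point $t=10N-7$, $r_N=7$. There the terms with $j\ne N$ are $O(\mu^{-\infty})$, by pseudolocality of $S$. The term $j=N$ has $H^{m'}$ norm comparable to $\mu^{m'}|S(\mu)^Nv|$.

For scalar $A=\kappa$, (18) gives $|S(\mu)^Nv|\sim\mu^{N\kappa}$. This proves (a).

For $A=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $Av\ne0$, it gives $|S(\mu)^Nv|\sim\log\mu$. This proves (b).

Finally, let $A=0$ and $s=\ell-\frac12>0$. Near the first reflection, $u=F(t+r)-F(t-r)$. Each $j$ with $\mu^{-1}\ll2^{-j}\ll1$ contributes at least
$$c\,2^{j(2\ell-1)}(2^{-j}\mu)^{2s}=c\,\mu^{2s}$$
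to (15) with $k=0$. So $\|u\|^2_{s,\ell}\gtrsim\mu^{2s}\log\mu$, while $\|f\|^2_{s-1,\ell-2}\lesssim\mu^{2s}$. Theorem 2 therefore fails for $\delta=0$. ∎

## References

[DV] K. Datchev, A. Vasy, *Gluing semiclassical resolvent estimates via propagation of singularities*, Int. Math. Res. Not. (2012).

[H] P. Hintz, *Local theory of wave equations with timelike curves of conic singularities*, arXiv:2405.10669.

[H2] P. Hintz, *Semiclassical propagation through cone points*, Anal. PDE 17 (2024), 3477–3550.

[H3] P. Hintz, *Gluing small black holes along timelike geodesics II: uniform analysis on glued spacetimes*, arXiv:2408.06712.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[K] T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. 162 (1966), 258–279.

[LN] P. Lax, L. Nirenberg, *On stability for difference schemes: a sharp form of Gårding's inequality*, Comm. Pure Appl. Math. 19 (1966), 473–492.

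[MW] R. Melrose, J. Wunsch, *Propagation of singularities for the wave equation on conic manifolds*, Invent. Math. 156 (2004), 235–299.

[W] J. Wang, *Sharp radial estimates in Besov spaces*, arXiv:2003.11218.
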